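\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gb}{\bar g}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Lightlike Braneworlds without Symmetry:\\
General Solution, Minimal Tension and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the junction problem for Einstein-Maxwell-Kalb-Ramond gravity coupled to a
codimension-one lightlike brane with dynamical tension, in any dimension $D\geq 4$ and with no
symmetry assumption. The brane must be a non-expanding horizon of both universes which it joins.
A Legendre transformation of the gluing map turns the remaining nonlinear equations into a single
\emph{linear} wave equation on the braneworld. We obtain wormholes between any two compatible
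strictly stable horizons, among them rotating braneworlds in five-dimensional anti-de Sitter
space. We prove a sharp lower bound on the tension of an eternal compact throat, which the known
Schwarzschild-anti-de Sitter braneworld saturates. We also answer the stability question for that
braneworld. No radiation can cross it, and its initial data have infinitely many inequivalent
developments. If the tension is held fixed, its finite perturbations obey the free massless wave
equation exactly. Small localized ones disperse on $\mathbb{R}^3$, whereas on a torus arbitrarily
small ones can make the pressure diverge in finite time.
\end{abstract}

\section{Introduction}

Null shells describe matter and gravitational impulses concentrated on a lightlike hypersurface
\cite{BI,poisson}. Their stress-energy tensor is usually read off from a chosen geometry.
Guendelman, Kaganovich, Nissimov and Pacheva instead derived it from a world-volume action for
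lightlike branes (\textsl{LL-branes}), whose tension $T$ is a dynamical field. This model provides
a source for the Einstein-Rosen bridge \cite{ER}, for rotating cylindrical wormholes \cite{rot}
and for asymmetric charged wormholes \cite{asym}; see \cite{kruskal} for later work on the causal
structure.

In ref.~\cite{GKNP} the same authors presented two static lightlike braneworlds with planar
symmetry in a five-dimensional bulk with $\Lambda=-6K$. The \emph{symmetric} one joins two
Schwarzschild-AdS exteriors and has $T^2=3K/8\pi^2$. The \emph{asymmetric} one joins a
Reissner-Nordstr\"om-AdS exterior to a Rindler wedge. Their stability was posed there as an open
problem. All the self-gravitating \textsl{LL-brane} solutions known to us come from a stationary
and highly symmetric ansatz.

The closest general results concern null shells with unspecified matter. Barrab\`es and Israel
\cite{BI} noticed that horizons can be glued in many ways. Blau and O'Loughlin \cite{BO} showed
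that the gluing involves an arbitrary function, and Manzano and Mars \cite{MM} computed the shell
produced by any gluing of null boundaries. These works express the shell as a nonlinear function
of the gluing map. For a Lagrangian source one needs the converse: to find all gluings which
satisfy the brane equations of motion. We do this here, with the following results.

\medskip
(A) \emph{General solution} (Section 4). Two bulk regions can be joined by a \textsl{LL-brane}
only along non-expanding horizons obeying explicit compatibility conditions. All such branes are
then given by the solutions of one linear wave equation, Eq.~\eqref{master}.

(B) \emph{Existence} (Section 5). Any two compatible, strictly stable horizons with compact
sections are joined by a wormhole throat. The two solutions of \cite{GKNP} belong to
one-parameter families, and there are rotating braneworlds in $AdS_5$.

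(C) \emph{Minimal tension} (Section 5). Every eternal throat between such horizons, however
inhomogeneous or time dependent, satisfies
$\limsup\max 8\pi|T|\geq\sqrt{\lambda_+}+\sqrt{\lambda_-}$ at late times. Here $\lambda_\pm$ are
the stability eigenvalues of the horizons. The bound is sharp.

(D) \emph{Stability} (Section 6). The evolution of the symmetric braneworld does not exist if
radiation reaches the brane, and it is not unique even without radiation. At fixed tension
uniqueness is restored, and we solve the nonlinear stability problem for the brane exactly.

\section{Lagrangian Dynamics of a Lightlike Brane without Symmetry}

Let $D=p+2$ with $p\geq2$. Eliminating the intrinsic metric $\gamma_{ab}=\gb_{ab}/b_0$ from the
Polyakov-type action of \cite{GKNP} gives its Nambu-Goto form (cf.~\cite{rot}), from which the
constant $b_0$ drops out:
\begin{equation}
S_{\rm LL}=-\int d^{p+1}\sigma\,T\sqrt{-\gb}-\beta\int A_{(p+1)},\qquad
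\gb_{ab}=g_{ab}-\frac{\xi_a\xi_b}{T^2},\qquad \xi_a=\pa_au+qA_a .
\label{action}
\end{equation}
Our notation and assumptions are as follows.
\begin{itemize}
\item The world-volume $\cN$ is a smooth connected hypersurface. The fields $g_{ab}$, $A_a$ and
$A_{(p+1)}$ are the pull-backs of the bulk metric $G_{\mu\nu}$ and of the Maxwell and Kalb-Ramond
potentials. The constants $q,\beta$ are the charges of the brane.
\item The tension $T$ is smooth and nowhere zero, and $\gb_{ab}$ is Lorentzian. Up to the factor
$b_0$, it is the metric of the braneworld.
\item The auxiliary scalar $u$ and the potentials need only exist locally. Thus $\xi$ is any
one-form on $\cN$ with $d\xi=qF|_\cN$, where $F=dA$.
\end{itemize}

The equations of motion for $T$ and $u$ are
\begin{equation}
\xi_ak^a=1,\qquad \pa_a\bigl(T\sqrt{-\gb}\,k^a\bigr)=0,\qquad
k^a\equiv-T^{-2}\gb^{ab}\xi_b .
\label{Tu}
\end{equation}
The first gives $g_{ab}k^b=0$, so $\cN$ is null. We assume that it has a cross-section $\Sigma$,
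met once by each null generator. Let $x^i$ label the generators and let $s$ be any
future-directed parameter along them. Write
\[
\ell=\pa_s,\qquad g=h_{ij}\,dx^idx^j,\qquad \xi=w\,ds+\xi_i\,dx^i .
\]
Then $k=\ell/w$ with $w\neq0$. The action is invariant under $(u,q)\to(-u,-q)$, and we fix this
sign by requiring $Tw>0$. One finds
\begin{equation}
T\sqrt{-\gb}=w\sqrt h,\qquad
\gb^{-1}=-\frac{T^2}{w^2}\,\pa_s\otimes\pa_s
+h^{ij}\Bigl(\pa_i-\frac{\xi_i}{w}\pa_s\Bigr)\otimes\Bigl(\pa_j-\frac{\xi_j}{w}\pa_s\Bigr).
\label{inverse}
\end{equation}
Conversely, \eqref{inverse} shows that the first Eq.~\eqref{Tu} holds on any null hypersurface
with $w\neq0$. The second becomes the area conservation law noted in \cite{GKNP}:
\begin{equation}
\pa_s\sqrt h=0 .
\label{area}
\end{equation}

Varying $g_{ab}$ and $A_a$ in \eqref{action} we get
\begin{equation}
\delta S_{\rm LL}=\int ds\,d^px\sqrt h\,\bigl(\tfrac12S^{ab}\delta g_{ab}-q\,\delta A_s\bigr),
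\qquad S^{ab}=-w\,\gb^{ab}.
\label{variation}
\end{equation}
The surface energy density $\mu=S^{ss}$, current $j^i=S^{si}$ and pressure $P$, defined by
$S^{ij}=Ph^{ij}$, are therefore
\begin{equation}
\mu=\frac{T^2-\xi_i\xi^i}{w},\qquad j_i=\xi_i,\qquad P=-w,
\qquad\text{so that}\qquad T^2=j_ij^i-\mu P .
\label{fluid}
\end{equation}
Indices $i,j$ are moved with $h_{ij}$. Its covariant derivative, Laplacian and scalar curvature
will be denoted by $\cD_i$, $\Delta$ and $R_h$.

\section{Coupling to the Gravity/Gauge-Field System}

The full action is that of \cite{GKNP},
\begin{equation}
S=\int d^Dx\sqrt{-G}\,\Bigl(\frac{R-2\Lambda}{16\pi}-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac12\cF^2\Bigr)+S_{\rm LL},
\label{full}
\end{equation}
where the Kalb-Ramond field strength is $\cF$ times the volume form. Off the brane $\cF$ is
locally constant, with stress-energy tensor $-\frac12\cF^2G_{\mu\nu}$.

We call the past side of the brane $M^-$ and the future side $M^+$. They are the ``right'' and
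``left'' universes of \cite{GKNP}, respectively. We write $[Y]=Y^+-Y^-$ and
$\av Y=\frac12(Y^++Y^-)$. In a \emph{solution} the metric is continuous and all fields are smooth
up to $\cN$ on each side. As in \cite{GKNP}, discontinuous coefficients in the embedding equation
are replaced by their mean values. We reduce the field equations in four steps.

\medskip\noindent
\textbf{(i) The brane is a non-expanding horizon.}
By \eqref{area} the expansion of $\cN$ vanishes. On either side the Raychaudhuri equation then
reads
\begin{equation}
0=\sigma_{ij}\sigma^{ij}+8\pi T_{\mu\nu}\ell^\mu\ell^\nu
=\sigma_{ij}\sigma^{ij}+8\pi h^{ij}F_{si}F_{sj},\qquad \sigma_{ij}=\tfrac12\pa_sh_{ij}.
\label{ray}
\end{equation}
Both terms are non-negative, so
\begin{equation}
\pa_sh_{ij}=0,\qquad F_{si}=0 .
\label{NEH}
\end{equation}
This is the form which ``horizon straddling'' takes in the absence of symmetry.

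\medskip\noindent
\textbf{(ii) Horizon identities.}
By \eqref{NEH}, $\nabla_a\ell=\omega_a\ell$ for a one-form
$\omega=\kappa\,ds+\omega_i\,dx^i$. Let $L$ be the null normal to the sections $s={\rm const}$
with $G(L,\ell)=-1$. Put
\[
C_{ij}=G(\nabla_iL,\pa_j),\qquad \Theta=h^{ij}C_{ij},\qquad E=F(\ell,L),\qquad B_{ij}=F_{ij}.
\]
The pull-backs of $dF=0$ and $d{*F}=0$ give $\pa_sB_{ij}=\pa_sE=0$. We also need two standard
identities \cite{IH}:
\begin{gather}
\pa_s\omega_i=\pa_i\kappa,\qquad
\pa_s\Theta+\kappa\Theta=\cD^i\omega_i+\omega^i\omega_i-\tfrac12R_h+\cU,
\label{identities}\\
\cU\equiv\bigl(R_{\mu\nu}-\tfrac12RG_{\mu\nu}\bigr)\ell^\mu L^\nu
=\Lambda+4\pi(E^2+\cF^2)+2\pi B_{ij}B^{ij}.
\label{U}
\end{gather}
The first holds because $d\omega(\ell,\pa_i)=R_{si}$, which vanishes by \eqref{NEH} and the
Einstein equations. For the second, differentiate $C_{ij}$ using
$\nabla_sL=-\kappa L+\omega^j\pa_j$ and $\nabla_s\pa_j=\omega_j\ell$:
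\[
\pa_sC_{ij}+\kappa C_{ij}=\cD_i\omega_j+\omega_i\omega_j+G\bigl(R(\ell,\pa_i)L,\pa_j\bigr).
\]
By the Gauss equation the trace of the last term is $\cU-\frac12R_h$.

\medskip\noindent
\textbf{(iii) Matching relations.}
The delta-function part of the Einstein equations is \cite{BI,poisson} (see
\cite{mars-shell,MM} for general $D$)
\begin{equation}
8\pi\mu=-[\Theta],\qquad 8\pi j_i=[\omega_i],\qquad 8\pi P=-[\kappa].
\label{BI}
\end{equation}
By \eqref{fluid} this is equivalent to
\begin{equation}
[\omega]=8\pi\xi,\qquad
\tau^2=[\omega_i][\omega^i]-[\kappa][\Theta],\qquad \tau\equiv8\pi|T| .
\label{match}
\end{equation}
The gauge field equations give
\begin{equation}
[B_{ij}]=0,\qquad [E]=q,\qquad [\cF]=\beta ,
\label{gauge}
\end{equation}
where the orientation, and hence the sign of $\cF$, is chosen to agree with \cite{GKNP}.

\medskip\noindent
\textbf{(iv) The embedding equation follows from the others.}
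Tangential displacements of the brane are reparametrizations, so they give nothing beyond
\eqref{Tu}. For a transverse displacement $\delta X=\phi L$ we have
\[
\tfrac12S^{ab}\delta g_{ab}=-\mu\,\pa_s\phi-j^i\pa_i\phi+\phi\,(\mu\kappa+2j^i\omega_i+P\Theta),
\]
and $\delta A_s=-\phi E$ up to an $s$-derivative. The Kalb-Ramond term contributes
$\phi\beta\cF$. So the embedding equation is
\begin{equation}
\pa_s\mu+\cD_ij^i+\mu\av\kappa+2j^i\av{\omega_i}+P\av\Theta+q\av E+\beta\av\cF=0 .
\label{embedding}
\end{equation}
Insert \eqref{BI} and \eqref{gauge}, and use $[Y_1Y_2]=[Y_1]\av{Y_2}+\av{Y_1}[Y_2]$. Then $8\pi$
times the left-hand side equals
\[
-\bigl[\pa_s\Theta+\kappa\Theta-\cD^i\omega_i-\omega^i\omega_i\bigr]+4\pi\bigl[E^2+\cF^2\bigr],
\]
which vanishes by \eqref{identities}--\eqref{U}. In other words, \eqref{embedding} coincides with
the energy balance law of a null shell \cite{BI,mars-shell}.

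\medskip
The whole system thus consists of the source-free bulk equations together with \eqref{NEH},
\eqref{match} and \eqref{gauge}.

\section{General Solution: Braneworlds via a Linear Wave Equation}

\subsection*{Data of one horizon}

On each of the two horizons choose a future-directed affine parameter $V_\pm$. We omit the label
$\pm$ for the moment. For $s=V$ we have $\kappa=0$, and \eqref{identities} integrates to
\begin{equation}
\omega=\varpi_i(x)\,dx^i,\qquad \Theta=\Theta^0(x)+W(x)V,\qquad
W=\cD^i\varpi_i+\varpi^i\varpi_i-\tfrac12R_h+\cU .
\label{affine}
\end{equation}
Define the operator
\begin{equation}
H=-\Delta-2\varpi^i\cD_i-W
\label{H}
\end{equation}
on $\Sigma$. It is the stability operator of marginally outer trapped surfaces \cite{AMS}; its
role on non-expanding horizons was studied in \cite{mars-stab}.

For a general parameter $s$ write $V=V(s,x)$ and $V'=\pa_sV>0$. Then
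\begin{equation}
\omega=\varpi+d\ln V',\qquad \Theta=\frac{\Theta^0-HV}{V'} ,
\label{change}
\end{equation}
where $H$ acts at fixed $s$. The first formula follows from $\ell=V'\pa_V$. For the second, the
sections $s={\rm const}$ have tangent vectors $e_i=\pa_i+(\pa_iV)\pa_V$. The normal part of
$\nabla_{e_i}e_j$ is
\[
\bigl(C_{ij}+\varpi_i\,\pa_jV+\varpi_j\,\pa_iV+\cD_i\cD_jV\bigr)\,\pa_V ,
\]
with $C_{ij}$ that of the affine foliation. Now take the trace and use $G(L,\pa_V)=-1/V'$.
Inserting \eqref{change} into \eqref{BI} gives shell formulas of the type found in \cite{BO,MM}.

\subsection*{Linearization}

The gluing identifies the two sets of generators by an isometry of cross-sections, and it relates
the affine parameters by $V_+=f(V_-,x)$ with $\pa f/\pa V_->0$. In terms of $f$, the second
Eq.~\eqref{match} is a fully nonlinear partial differential equation. Introduce instead
\begin{equation}
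t=-\ln\frac{\pa f}{\pa V_-},\qquad a=\varpi^+-\varpi^- .
\label{t}
\end{equation}
By \eqref{change} the first Eq.~\eqref{match} becomes
\begin{equation}
8\pi\xi=a-dt .
\label{xi}
\end{equation}
This defines an admissible $\xi$ if and only if two conditions hold. First, $d\xi=qF|_\cN$
requires
\begin{equation}
da=8\pi q\,B,\qquad B=\tfrac12B_{ij}\,dx^i\wedge dx^j .
\label{curl}
\end{equation}
Second, $w\neq0$ requires $\pa_st\neq0$. Hence $(t,x^i)$ are \emph{global coordinates on every
LL-brane}. Since $Tw>0$, the coordinate $t$ increases to the future when $T<0$ and to the past
when $T>0$.

Regard $V_\pm$ as functions of $(t,x)$ and denote $\pa_t$ by a dot. Eq.~\eqref{t} says that
$\dot V_+=e^{-t}\dot V_-$. Define
\[
Z=e^{-t/2}V_--e^{t/2}V_+ ,
\]
which is $e^{t/2}$ times the Legendre transform of $f$ with respect to $V_-$. The terms with
$\dot V_\pm$ cancel in $\dot Z$, leaving $\dot Z=-\frac12(e^{-t/2}V_-+e^{t/2}V_+)$. Therefore
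\begin{gather}
V_-=e^{t/2}Z_-,\qquad V_+=-e^{-t/2}Z_+,\qquad Z_\pm\equiv\tfrac12Z\pm\dot Z,
\label{param}\\
\dot V_-=e^{t/2}\rho,\qquad \dot V_+=e^{-t/2}\rho,\qquad \rho\equiv\tfrac14Z-\ddot Z .
\label{rho}
\end{gather}
Conversely, any $Z$ with $\rho\neq0$ defines through \eqref{param} a gluing which satisfies
\eqref{t}.

Take $s=\epsilon t$ with $\epsilon={\rm sgn}\,\rho$. From \eqref{change} we get
$[\kappa]=-\epsilon$, $[\omega_i]=a_i$ and
\[
\epsilon[\Theta]=\frac{\Theta^0_+-H_+V_+}{e^{-t/2}\rho}-\frac{\Theta^0_--H_-V_-}{e^{t/2}\rho}.
\]
The two denominators differ only by a function of $t$, which commutes with $H_\pm$. So the second
Eq.~\eqref{match}, multiplied by $\rho$, becomes
\begin{equation}
\boxed{\;
\bigl(\tau^2-a_ia^i\bigr)\bigl(\tfrac14Z-\ddot Z\bigr)
=H_+\bigl(\tfrac12Z+\dot Z\bigr)+H_-\bigl(\tfrac12Z-\dot Z\bigr)
+e^{t/2}\Theta^0_+-e^{-t/2}\Theta^0_- \;}
\label{master}
\end{equation}
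No approximation has been made, and each step is reversible. We have proved the following.

\medskip\noindent
\textbf{General solution.} \emph{Let $M^\pm$ solve the source-free bulk equations. They can be
joined by a LL-brane only along null boundaries which satisfy \eqref{NEH}, and only through an
isometry of cross-sections under which \eqref{gauge} and \eqref{curl} hold. Call such horizons
compatible.}

\emph{For compatible horizons, with the isometry and the affine parameters fixed, the LL-branes
correspond one-to-one to the pairs of smooth functions $Z(t,x)$, $\tau(t,x)$ which satisfy
\eqref{master} with $\tau>0$ and $\rho\neq0$. Here $t$ ranges over an interval for each $x$, and
the brane joins the portions of the horizons swept out by \eqref{param}. The form $\xi$ is given
by \eqref{xi}, and}
\begin{equation}
T=-\frac{\tau}{8\pi}\,{\rm sgn}\,\rho,\qquad
\gb=-\frac{(dt-a)^2}{\tau^2}+h_{ij}(x)\,dx^idx^j .
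\label{bw}
\end{equation}

\medskip
The terms $\Delta\dot Z$ cancel in \eqref{master}. Its principal part is
\[
-(\tau^2-a_ia^i)\ddot Z+2a^i\pa_i\dot Z+h^{ij}\pa_i\pa_jZ=\gb^{ab}\pa_a\pa_bZ .
\]
For given $\tau(t,x)$, Eq.~\eqref{master} is thus a linear wave equation whose light cones are
those of the braneworld. It can also be read as a formula for $\tau$. Then $Z$ is an arbitrary
function of $p+1$ variables, restricted only by the open conditions $\rho\neq0$ and $\tau^2>0$.

\section{Explicit Solutions and Minimal Tension}

Suppose that $\Theta^0_\pm=0$ and that $W_\pm=-\lambda_\pm$ are constants, with
$\lambda_\pm\geq0$ not both zero. For $|\nu|<\frac12$ the function $Z=e^{\nu t}$ solves
\eqref{master} with $T<0$ and
\begin{equation}
\tau^2=a_ia^i+(1+\alpha)\Bigl(\lambda_-+\frac{\lambda_+}{\alpha}\Bigr),\qquad
V_+\propto-V_-^{-\alpha},\qquad \alpha=\frac{1-2\nu}{1+2\nu}\in(0,\infty).
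\label{family}
\end{equation}
This brane glues the half $V_->0$ of one horizon to the half $V_+<0$ of the other.

\subsection*{Static braneworlds}

Consider $ds^2=-A(\eta)dv^2+2\,dv\,d\eta+C(\eta)d\vec x^{\,2}$ in $D=5$, with $A(0)=0$ and
$\Lambda=-6K$. The side $M^-$ is $\eta>0$. For $s=v$ we have $L=-\pa_\eta$,
$\kappa=\frac12\pa_\eta A$, $\omega_i=0$ and $\Theta=-\frac32\pa_\eta\ln C$. If
$\kappa_->0>\kappa_+$, the affine parameters $V_\pm=\mp e^{\kappa_\pm v}$ give
\[
\Theta^0_\pm=0,\qquad a=0,\qquad \alpha=-\frac{\kappa_+}{\kappa_-},\qquad
\lambda_\pm=-\kappa_\pm\Theta_\pm=6K-4\pi(E_\pm^2+\cF_\pm^2).
\]

(a) For two Schwarzschild-AdS exteriors $\lambda_\pm=6K$. The choice $\alpha=1$, that is
$Z={\rm const}$, gives $T^2=3K/8\pi^2$. This is the symmetric braneworld of \cite{GKNP}.

(b) For a Reissner-Nordstr\"om-AdS exterior and a Rindler wedge, $6K=4\pi\beta^2$, $\lambda_+=0$
and $\lambda_-=4\pi(\beta^2-q^2)$. The coordinates of \cite{GKNP} have $\kappa_+=-\frac12$ and
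$\Theta_-=-3\sqrt K$, so that $\alpha=3\sqrt K/(2\lambda_-)$. Then \eqref{family} gives
$\tau^2=\frac32\sqrt K+4\pi(\beta^2-q^2)$, which is the tension found there.

In both cases every other $\alpha>0$ also gives a flat static braneworld between the same two
universes. In particular, the charges $q,\beta$ do not determine the tension.

\subsection*{General horizons}

From now on in this Section $\Sigma$ is compact without boundary. We use the following fact
(\cite{AMS}, Section 4). An operator of the form \eqref{H} has a real \emph{principal eigenvalue}
$\lambda$ with a positive eigenfunction $\varphi$, and all its eigenvalues have real part at least
$\lambda$. The adjoint $H^*$ has the same principal eigenvalue, with a positive eigenfunction
$\varphi^*$.

By \eqref{change}, a change of affine parameter $V\to c(x)V+c_0(x)$ sends $H$ to $cHc^{-1}$. So
$\lambda$ is an invariant of the horizon, which is called \emph{strictly stable} if $\lambda>0$.
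In that case $H$ is invertible, and there is a unique section with $\Theta=0$. We place $V=0$
there, so that $\Theta^0=0$; for a bifurcate Killing horizon this section is the bifurcation
surface. The remaining rescaling can be used in two ways:
\begin{equation}
c=1/\varphi\ \ \text{gives}\ \ W=-\lambda,\qquad\qquad
c=\varphi^*\ \ \text{gives}\ \ H^*1=\lambda .
\label{norm}
\end{equation}

We call the brane an \emph{eternal throat} if $V_-\to\infty$ to the future along every generator
while $V_+$ stays negative. That is, the brane occupies the black hole horizon of $M^-$ forever
and never leaves the white hole horizon of $M^+$. With the first normalization in \eqref{norm},
the family \eqref{family} proves:

\medskip\noindent
\textbf{Existence.} \emph{Any two compatible strictly stable horizons, containing the ranges
$V_->0$ and $V_+<0$ respectively, are joined by a one-parameter family of eternal throats.}

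\medskip
As a special case take any bulk solution with a bifurcate Killing horizon, and let $M^\mp$ be its
two opposite exterior wedges. The future horizon of $M^-$ and the past horizon of $M^+$ are the
two halves of one null hypersurface. Identifying their generators in the obvious way, they are
compatible with $q=\beta=0$. Moreover $a=0$ and $H_+=H_-=H$, so \eqref{master} reduces to
\begin{equation}
\tau^2\bigl(\tfrac14Z-\ddot Z\bigr)=HZ .
\label{KG}
\end{equation}
\emph{Such an Einstein-Rosen bridge with an eternal throat exists if and only if $\lambda>0$.}
Indeed, for $\lambda>0$ and $W=-\lambda$ the function $Z=1$ gives a bridge with constant tension,
\begin{equation}
T=-\frac{\sqrt\lambda}{4\pi},\qquad \gb=-\frac{dt^2}{4\lambda}+h .
\label{bridge}
\end{equation}
Conversely, at late times an eternal throat has $\rho>0$ and $Z=Z_++Z_->0$, as shown below.
Integrating \eqref{KG} against $\varphi^*$ then gives $\lambda>0$.

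\subsection*{Rotating braneworlds in $AdS_5$}

The Myers-Perry-AdS black hole with equal angular momenta \cite{HHT} reads, in ingoing
coordinates,
\begin{gather*}
ds^2=-\frac{A\,dv^2}{1+\chi}+\frac{2\,dv\,dr}{\sqrt{1+\chi}}
+r^2(1+\chi)\bigl(d\psi+\tfrac12\cos\theta\,d\phi-\Omega\,dv\bigr)^2
+\frac{r^2}{4}\bigl(d\theta^2+\sin^2\!\theta\,d\phi^2\bigr),\\
A=1+Kr^2-\frac{m(1-Ka_0^2)}{r^2}+\chi,\qquad
\chi=\frac{ma_0^2}{r^4},\qquad \Omega=\frac{ma_0}{r^4(1+\chi)} .
\end{gather*}
Its outer horizon $r=r_0$ is homogeneous. There $L=-\sqrt{1+\chi}\,\pa_r$, and with
$\chi_0=\chi(r_0)$,
\[
\kappa=\frac{\pa_rA}{2\sqrt{1+\chi_0}}=\frac{1-\chi_0+2Kr_0^2}{r_0\sqrt{1+\chi_0}},\qquad
\Theta=L\ln\bigl(r^3\sqrt{1+\chi}\bigr)=-\frac{3+\chi_0}{r_0\sqrt{1+\chi_0}} .
\]
By \eqref{identities}, $\lambda=-W=-\kappa\Theta$, which is positive for every non-extremal black
hole of the family. Each of them therefore yields a rotating lightlike braneworld \eqref{bridge}.
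Its spatial sections are squashed three-spheres, and
\begin{equation}
T^2=\frac{(3+\chi_0)(1-\chi_0+2Kr_0^2)}{16\pi^2r_0^2\,(1+\chi_0)} .
\end{equation}
For $a_0=0$ and $r_0\to\infty$ this tends to the planar value $3K/8\pi^2$.

\subsection*{The lower bound}

\noindent\textbf{Minimal tension.} \emph{Every eternal throat between strictly stable horizons
with compact sections has $T<0$ and}
\begin{equation}
\limsup_{t\to\infty}\ \max_\Sigma\ 8\pi|T|\ \geq\ \tau_*\equiv\sqrt{\lambda_+}+\sqrt{\lambda_-}\,.
\label{bound}
\end{equation}

To prove this, note that $dV_+=e^{-t}dV_-$ along each generator. As $V_-\to\infty$ the parameter
$V_+$ stays bounded above, so the monotonic function $t$ must tend to $+\infty$. Hence $\rho>0$
and $T<0$. By compactness of $\Sigma$, the brane contains a region $[t_0,\infty)\times\Sigma$ on
which $V_->0>V_+$, that is, $Z_\pm>0$.

Suppose that \eqref{bound} fails. Then $\tau\leq\tau_0<\tau_*$ for all large $t$. This property
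survives a rescaling of $V_\pm$, which only shifts $t$ by a bounded function of $x$. We may
therefore adopt the second normalization in \eqref{norm} on both sides. Let $z_\pm(t)$ and
$\bar\rho(t)$ be the integrals of $Z_\pm$ and $\rho$ over $\Sigma$. The definitions
\eqref{param}--\eqref{rho} and the integral of \eqref{master} give
\[
\dot z_-=\bar\rho-\tfrac12z_-,\qquad \dot z_+=\tfrac12z_+-\bar\rho,\qquad
\tau_0^2\,\bar\rho\geq\lambda_+z_++\lambda_-z_- .
\]
Put $\zeta=z_+/z_->0$ and $Q=(1+\zeta)(\lambda_-+\lambda_+\zeta)$. Then $Q\geq\lambda_-$ and
$Q-\tau_*^2\zeta=(\sqrt{\lambda_-}-\sqrt{\lambda_+}\,\zeta)^2\geq0$. Consequently
\[
\dot\zeta=\zeta-(1+\zeta)\frac{\bar\rho}{z_-}\ \leq\ \frac{Q}{\tau_*^2}-\frac{Q}{\tau_0^2}
\ \leq\ -\lambda_-\Bigl(\frac1{\tau_0^2}-\frac1{\tau_*^2}\Bigr).
\]
The right-hand side is a negative constant, so $\zeta$ reaches zero at a finite $t$. This
contradiction proves \eqref{bound}.

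The family \eqref{family} attains equality at $\alpha=\sqrt{\lambda_+/\lambda_-}$ whenever $a=0$.
This covers all the bridges \eqref{bridge}. In particular, for toroidal sections the tension of
the symmetric braneworld of \cite{GKNP} is the smallest that can keep the throat open.

\section{Traversability and Stability of the Lightlike Braneworld}

\noindent\textbf{(a) Nothing that gravitates can cross the brane.}
Add to \eqref{full} any bulk matter which obeys the null energy condition and has no direct
coupling to the brane. Eq.~\eqref{area} is unchanged, and \eqref{ray} acquires one more
non-negative term. All the terms must vanish separately. Hence no solution has gravitational
radiation ($\sigma_{ij}\neq0$), electromagnetic radiation ($F_{si}\neq0$) or matter flux
($T_{\mu\nu}\ell^\mu\ell^\nu>0$) at any point of the brane. The argument uses only the side
$M^-$, so no choice of $M^+$, $T$ or $u$ evades it.

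For an explicit example take the planar Vaidya-AdS metric
\[
ds^2=-\Bigl(Kr^2-\frac{m(v)}{r^2}\Bigr)dv^2+2\,dv\,dr+Kr^2d\vec x^{\,2},
\]
with $m(v)=Kr_0^4$ for $v\leq v_1$ and $m(v)$ increasing afterwards. The generators of the
initially static brane obey $2\,dr/dv=Kr^2-m(v)/r^2$, whereas \eqref{area} demands $r=r_0$. The
brane cannot be continued beyond $v_1$, however small the added mass. The proper-time
traversability found in \cite{GKNP} is thus a property of test particles only.

\medskip\noindent
\textbf{(b) The initial data do not determine the evolution.}
Given any solution, add to $Z$ a smooth function $\delta Z$ of compact support and small $C^2$
norm. Define the new tension by \eqref{master}. The conditions $\rho\neq0$ and $\tau^2>0$ persist,
so we obtain another exact solution. The regions $M^\pm$ are unchanged, and so are the gluing and
the brane fields outside the support of $\delta Z$. The two solutions therefore have the same data
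on any spacelike slice which meets the brane before that support.

For the symmetric braneworld, \eqref{KG} reads
\begin{equation}
\tau^2\bigl(\tfrac14Z-\ddot Z\bigr)=(6K-\Delta)Z ,
\label{sym}
\end{equation}
and the static solution is $Z=1$, $\tau^2=24K$. If the tension stayed constant, $\delta Z$ would
be a solution of the flat wave equation with compact support in space-time, and hence zero. So
every $\delta Z\neq0$ produces a non-constant $T$. By \eqref{match}, $T^2$ is a scalar determined
by the space-time geometry. The new solution is therefore not isometric to the static one.

\medskip\noindent
\textbf{(c) At fixed tension the nonlinear problem is exactly solvable.}
By (b), a stability analysis needs an additional rule. The simplest one is to keep $T$ at its
static value. Then \eqref{sym} becomes
\begin{equation}
24K\,\ddot Z=\Delta Z ,
\label{wave}
\end{equation}
the massless wave equation on the flat braneworld. It governs all finite perturbations of the
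brane between the two Schwarzschild-AdS universes, and its Cauchy problem has a unique solution.
Take smooth data $(Z-1,\dot Z)$ at $t=0$, of small size $\varepsilon$ in $C^4$.

Let first $\Sigma=\mathbb{R}^3$, with the data supported in a fixed ball. By Kirchhoff's formula,
$Z-1$ and its first two derivatives are uniformly $O(\varepsilon/(1+t))$. So $Z_\pm$ and $\rho$
stay close to $\frac12$ and $\frac14$, and tend to these values. \emph{The throat is eternal and
relaxes to the static braneworld.}

Now let $\Sigma$ be a flat torus. The mean value of $Z$ is $z_0+z_1t$, with
$z_0=1+O(\varepsilon)$ and $z_1=O(\varepsilon)$. Conservation of the higher-order energies of
\eqref{wave} and the Sobolev inequality keep the rest of $Z$ of size $O(\varepsilon)$ in $C^2$ for
all $t$. Thus
\[
Z_\pm=\tfrac12(z_0+z_1t)+O(\varepsilon),\qquad \rho=\tfrac14(z_0+z_1t)+O(\varepsilon).
\]
If $z_1\geq0$ these remain bounded below by a positive constant, and the throat is eternal. If
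$z_1<0$, then $\rho$ has a first zero at $t_*=(1+O(\varepsilon))/|z_1|$, at a finite value of
$V_-$. (Should $V_+$ become positive earlier, the brane is continued along the Kruskal extension
of the horizon of $M^+$.) For the regular parameter $s=V_-$ the pressure is
\begin{equation}
P=\frac{1}{8\pi}\frac{\pa t}{\pa V_-}=\frac{e^{-t/2}}{8\pi\rho},
\end{equation}
which diverges there. \emph{On a torus a small perturbation leads to a singularity in finite time
if and only if the initial mean of $\dot Z$ is negative.}

\section{Discussion}

The results above rest on three properties of the self-gravitating \textsl{LL-brane}:
\begin{itemize}
\item[(i)] The equation for $u$ forbids expansion. This makes the brane a horizon of both
universes and excludes any flux through it.
\item[(ii)] The one-form $8\pi(du+qA)$ is the jump of the horizon connection $\omega$. The
relative boost $t$ between the two sides is therefore a global coordinate on the brane.
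\item[(iii)] In this coordinate the relation $T^2=j_ij^i-\mu P$ is linear in the Legendre
transform of the gluing map, and the embedding equation adds nothing to it.
\end{itemize}

We have solved the junction problem for arbitrary bulk regions. We have not classified the bulk
solutions which possess a non-expanding horizon. The obstruction in Section 6(a) applies to
piecewise smooth solutions with $T\neq0$, and the fixed-tension rule of Section 6(c) is an extra
assumption which does not follow from the action.

A lightlike braneworld that evolves deterministically and exchanges energy with the bulk will
need a modification of the action \eqref{action}. It must supply an equation for the tension and
relax the area law \eqref{area}.

\begin{thebibliography}{99}

\bibitem{BI}
C. Barrab\`es and W. Israel, \textsl{Phys. Rev.} \textbf{D43} (1991) 1129.

\bibitem{poisson}
E. Poisson, \emph{A reformulation of the Barrab\`es-Israel null-shell formalism},
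arXiv:gr-qc/0207101.

\bibitem{ER}
E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva,
\textsl{Phys. Lett.} \textbf{B681} (2009) 457 (arXiv:0904.3198).

\bibitem{rot}
E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva,
\textsl{Int. J. Mod. Phys.} \textbf{A25} (2010) 1405 (arXiv:0904.0401).

\bibitem{asym}
E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva,
\emph{Asymmetric wormholes via electrically charged lightlike branes}, arXiv:0911.0940.

\bibitem{kruskal}
E. Guendelman, E. Nissimov, S. Pacheva and M. Stoilov,
\emph{Kruskal-Penrose formalism for lightlike thin-shell wormholes}, arXiv:1512.08029;
\emph{Einstein-Rosen ``bridge'' revisited and lightlike thin-shell wormholes}, arXiv:1611.04336.

\bibitem{GKNP}
E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva,
\emph{Lightlike braneworlds in anti-de Sitter bulk space-times}, arXiv:1112.2872.

\bibitem{BO}
M. Blau and M. O'Loughlin, \emph{Horizon shells and BMS-like soldering transformations},
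\textsl{JHEP} \textbf{03} (2016) 029 (arXiv:1512.02858).

\bibitem{MM}
M. Manzano and M. Mars, \emph{Null shells: general matching across null boundaries and connection
with cut-and-paste formalism}, arXiv:2102.05987;
\emph{General matching across Killing horizons of zero order}, arXiv:2205.08831;
\emph{Abstract formulation of the spacetime matching problem and null thin shells},
arXiv:2309.14874.

\bibitem{IH}
A. Ashtekar, C. Beetle and J. Lewandowski, \textsl{Class. Quantum Grav.} \textbf{19} (2002) 1195;
J. Lewandowski and T. Paw{\l}owski, \textsl{Class. Quantum Grav.} \textbf{22} (2005) 1573.

\bibitem{mars-shell}
M. Mars, \emph{Constraint equations for general hypersurfaces and applications to shells},
\textsl{Gen. Rel. Grav.} \textbf{45} (2013) 2175.

\bibitem{AMS}
L. Andersson, M. Mars and W. Simon, \textsl{Adv. Theor. Math. Phys.} \textbf{12} (2008) 853
(arXiv:0704.2889).

\bibitem{mars-stab}
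M. Mars, \emph{Stability of MOTS in totally geodesic null horizons},
\textsl{Class. Quantum Grav.} \textbf{29} (2012) 145019 (arXiv:1205.1724).

\bibitem{HHT}
S. Hawking, C. Hunter and M. Taylor-Robinson, \textsl{Phys. Rev.} \textbf{D59} (1999) 064005;
H. Kunduri, J. Lucietti and H. Reall, \textsl{Phys. Rev.} \textbf{D74} (2006) 084021.

\end{thebibliography}
\end{document}
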